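\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rz}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{The exact modulus of continuity of\\ deterministic diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller, Howard and Klages showed that the diffusion coefficient $D$ of a family of piecewise expanding maps has modulus of continuity $O(\delta\log^2\delta)$. They conjectured that one logarithm disappears exactly when the maps are topologically conjugate. We prove the bound $O(\delta|\log\delta|)$ for conjugate families with $C^{2+\theta}$ branches. For the maps $ax+b \bmod 1$ with $a>2$, both logarithms are needed on every parameter segment along which $a$ varies. One suffices on the line $a=1+\sqrt2$, which refutes the other half of the conjecture. For $b=0$ we find the asymptotics of the modulus, including the constant, and prove that $D$ is nowhere differentiable. Its pointwise logarithmic exponents fill the interval $[\frac12,2]$, its typical increments follow a chi-square law, and its graph meets asymptotically $C\epsilon^{-1}|\log\epsilon|$ boxes of side $\epsilon$.
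\end{abstract}

\section{Introduction}

The orbits of an expanding interval map, lifted to the real line, perform a random walk. Klages and Dorfman \cite{KD} discovered that already for $x\mapsto ax \bmod 1$ the diffusion coefficient $D$ of this walk is a very irregular function of $a$. Exact series for $D$ and for the drift $J$ of the maps $ax+b\bmod 1$ were given in \cite{GK}, and box dimensions slightly above one were measured in \cite{KK}. Koza \cite{Koza1,Koza2} attributed these measurements to logarithmic corrections. His calculations at Markov slopes and his numerical work suggested that $D$ oscillates by about $\delta|\log\delta|^p$ on an interval of length $\delta$, with $p=1$ or $p=2$ depending on the slope.

General upper bounds are due to Keller, Howard and Klages \cite{KHK}. Put
\[
\ell_p(\delta):=\delta(1+|\log\delta|)^p .
\]
They proved that, in uniformly mixing families of piecewise expanding maps, $J$ has modulus of continuity $O(\ell_1)$ and $D$ has modulus $O(\ell_2)$. Their Section~6 proposes a conjecture in two parts. If the maps are topologically conjugate, the moduli should improve to $\ell_0$ and $\ell_1$. If they are not, $\ell_1$ and $\ell_2$ should be the true orders.

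The drift is now well understood for unimodal maps. The bound $\ell_1$, which goes back to \cite{Keller}, is optimal \cite{Baladi}, and $J$ is differentiable along topological classes \cite{BS}. In transversal families its increments obey a central limit theorem \cite{dLS} and a law of the iterated logarithm \cite{Contreras}. These limit theorems relate the increments to Birkhoff sums along the critical orbit and then apply Schnellmann's invariance principle \cite{Sch}. We know of no corresponding results for $D$, and of no proof that the Klages--Dorfman curve is nowhere differentiable.

Our aim is to replace the upper bound for $D$ by its true behaviour. Section~\ref{s:gen} expresses an increment of $D$ through the square of a Birkhoff sum. In Section~\ref{s:conj} we prove the first part of the conjecture for $C^{2+\theta}$ branches, and show that $C^2$ is not enough. Section~\ref{s:pl} treats the second part for $ax+b\bmod1$. It holds on every segment along which $a$ varies, except that $J$ is constant on the symmetry lines, and it fails for $a=1+\sqrt2$. Section~\ref{s:sym} is about $b=0$. There we prove, for every compact interval $U\subset(2,\infty)$,
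\[
\sup_{a,\tilde a\in U,\ |\tilde a-a|\le\delta}|D(\tilde a)-D(a)|
\sim\max_{a\in U}\frac{R(a)^2}{2a\log^2a}\cdot\delta\log^2\delta ,
\]
where $R(a)$ is the largest velocity of the walk. We also show that $D$ is nowhere differentiable, and determine its worst, best and typical pointwise moduli. Finally, the logarithmic exponent in the box count, which \cite{KHK} bounded by $2$ and fitted as $1.2$, is shown to be $1$.

\section{The general setting}\label{s:gen}

Let $I=[-\half,\half]$. We write $|f|_1$ for the $L^1$-norm and $\Var f$ for the variation of $f$ extended by zero to $\rz$. Then $|f|_\infty\le\half\Var f$ and $\Var(fg)\le\Var f\,\Var g$. Consider nonsingular maps $T_\lambda:I\to I$ with Perron-Frobenius operators $P_\lambda$ and observables $\psi_\lambda$, where $\lambda$ ranges over a compact convex set $\Lambda\subset\rz^d$. The letters $C,c$ denote positive constants that may change from line to line.

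\begin{hypo}\label{h:mix}
Each $T_\lambda$ has an invariant probability density $h_\lambda$ with $\Var h_\lambda\le C$. There is $\gamma\in(0,1)$ such that $\Var(P_\lambda^nf)\le C\gamma^n\Var f$ whenever $\int f=0$.
\end{hypo}

\begin{hypo}\label{h:lip}
$\Var\psi_\lambda\le C$, $|\psi_{\tilde\lambda}-\psi_\lambda|_1\le C|\tilde\lambda-\lambda|$, and
$|(P_{\tilde\lambda}-P_\lambda)f|_1\le C|\tilde\lambda-\lambda|\Var f$.
\end{hypo}

Both hold for the piecewise expanding families of \cite[Sections 3 and 4]{KHK}; for Hypothesis~\ref{h:mix}, combine their uniform Lasota-Yorke inequality with their uniform mixing in $L^1$. We drop the index $\lambda$ and mark objects belonging to $\tilde\lambda$ by a tilde. Put
\[
J=\int\psi h,\quad \phi=\psi-J,\quad S_n=\sum_{j<n}\phi\circ T^j,\quad
D=\half\int\phi^2h+\sum_{n\ge1}\int\phi\cdot\phi\circ T^n\,h .
\]
Let $\delta\in(0,\half]$ be comparable to $|\tilde\lambda-\lambda|$, and let $N=\lceil2\log\delta/\log\gamma\rceil$. Then $N\gamma^N=O(\delta)$.

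\begin{prop}\label{p:gen}
We have
\begin{align}
\tilde J-J&=\int(\tilde P-P)\tilde h\cdot S_N+O(\delta),\label{e:J}\\
\tilde D-D&=\half\int(\tilde P-P)\tilde h\cdot S_N^2+O(\delta N).\label{e:D}
\end{align}
In particular $|\tilde D-D|\le C\big(\delta+|\tilde h-h|_1\big)|\log\delta|$.
\end{prop}

\begin{proof}
Applying Hypothesis~\ref{h:mix} to $g-h\int g$ gives
\begin{equation}\label{e:cor}
\Big|\int g\cdot\phi\circ T^n\Big|\le C\gamma^n\Var g .
\end{equation}
We use $(\tilde P-P)\tilde h=\tilde h-P\tilde h$ and $S_N\circ T=S_{N+1}-\phi$. The integral in \eqref{e:J} equals $\int\tilde h(\phi-\phi\circ T^N)=\tilde J-J+O(\delta)$. This proves \eqref{e:J}, and shows that $\tilde J-J=O(\delta N)$. The integral in \eqref{e:D} equals
\[
-\int\tilde h\,(S_{N+1}^2-S_N^2)+\int\tilde h\,(2\phi S_{N+1}-\phi^2).
\]
Write $S_{N+1}^2-S_N^2=\phi^2\circ T^N+2\sum_{j<N}\phi\circ T^j\cdot\phi\circ T^N$. Its integral against $h$ is $2D+O(\gamma^N)$. Its integral against $\tilde h-h$ is $O(N\gamma^N)$, by \eqref{e:cor} with $g=\phi P^j(\tilde h-h)$. So the first term is $-2D+O(\delta)$.

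For the second term let $f=\sum_{n\ge0}\tilde P^n(\tilde\phi\tilde h)$. Then $\Var f\le C$ and $\tilde\phi\tilde h=(1-P)f-(\tilde P-P)f$. Since $\phi-\tilde\phi=(\psi-\tilde\psi)+(\tilde J-J)$ and $\int\tilde hS_{N+1}=O(1)$,
\[
\int\tilde h\phi S_{N+1}=\int(1-P)f\cdot S_{N+1}+O(\delta N)=\int f\phi+O(\delta N).
\]
As $|\phi-\tilde\phi|_1=O(\delta N)$, the second term is $\int(2f\tilde\phi-\tilde h\tilde\phi^2)+O(\delta N)=2\tilde D+O(\delta N)$. This proves \eqref{e:D}. The last claim follows from $(\tilde P-P)\tilde h=(1-P)(\tilde h-h)$ and $|S_N^2-S_N^2\circ T|\le CN$.
\end{proof}

The last claim is implicit in \cite[Remark 2]{KHK}. The lower bounds below come from the identity \eqref{e:D}.

\section{Conjugate families of piecewise expanding maps}\label{s:conj}

The phase space may now be $I$ or the circle $\rz/\zz$. On the circle we work with lifts. In addition to Hypotheses~\ref{h:mix} and~\ref{h:lip} we assume the following for some $\theta>0$.
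\begin{enumerate}
\item[(C1)] The phase space is divided into intervals $I^1_\lambda,\dots,I^q_\lambda$, and $T_\lambda$ is given on $I^i_\lambda$ by a function $t_{\lambda,i}:\rz\to\rz$. The derivatives $t_{\lambda,i}'$ are bounded in $C^{1+\theta}$, satisfy $|t_{\lambda,i}'|\ge\kappa>1$, and $\lambda\mapsto t_{\lambda,i}$ is Lipschitz in the $C^2$-norm on bounded sets.
\item[(C2)] There are increasing homeomorphisms $H_\lambda$, continuous in $\lambda$, which conjugate $T_{\lambda_0}$ to $T_\lambda$ and map $I^i_{\lambda_0}$ onto $I^i_\lambda$.
\end{enumerate}
The last requirement is automatic when the partition points are turning points or discontinuities. The twisted cohomological equation \eqref{e:tce} below is the basic tool of \cite{BS,GRS}.

\begin{prop}\label{p:conj}
Under \textup{(C1)} and \textup{(C2)}, $|h_{\tilde\lambda}-h_\lambda|_1\le C|\tilde\lambda-\lambda|$. Hence $J$ is Lipschitz and $D$ has modulus of continuity $O(\ell_1)$.
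\end{prop}

\begin{proof}
Let $H=H_{\tilde\lambda}\circ H_\lambda^{-1}$ and $\alpha=H-\mathrm{id}$. On $I^i_\lambda$ the conjugacy equation reads
\begin{equation}\label{e:tce}
\alpha\circ T=v+A\alpha,\qquad v=\tilde t_i-t_i,\quad A(x)=\int_0^1\tilde t_i'(x+s\alpha(x))\,ds .
\end{equation}
On the circle no integer has to be added, by continuity in $\tilde\lambda$. Since $|A|\ge\kappa$, we get $|\alpha|_\infty\le C\delta$. Since $x+s\alpha(x)$ increases with $x$, we also have $\Var(1/A)\le C$.

Say that $g$ has \emph{size} $s$ if there are functions $g_n$, $n\ge0$, with
\[
|g-g_n|_\infty\le Cs\vartheta^n,\qquad \Var g_n\le CsB^n,
\]
where $C$, $B$ and $\vartheta<1$ depend only on the family. Sizes multiply under products. The iteration $\alpha_0=0$, $\alpha_{n+1}=(\alpha_n\circ T-v)/A$ shows that $\alpha$ has size $\delta$. Mollifying $\tilde t_i''$ at scale $2^{-n}$ shows that $G(x)=\int_0^1\tilde t_i''(x+s\alpha(x))\,ds$ has size $1$. So $T'-\tilde T'\circ H=-v'-\alpha G$ has size $\delta$.

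Choose a version of $\tilde h$ of bounded variation. The equation $\tilde P\tilde h=\tilde h$ then holds outside a countable set, so we may compose it with $H$. For $f=\tilde h\circ H$ this gives
\[
f=Pf+Pw,\qquad w=f\cdot\frac{T'-\tilde T'\circ H}{\tilde T'\circ H}.
\]
Here $\Var f\le C$, $\int w=0$, and $w$ has size $\delta$. Hence $|P^jw|_1\le C\delta(\vartheta^n+\gamma^jB^n)$ for all $n$. Taking $n=\lfloor\epsilon j\rfloor$ with small $\epsilon$, we obtain
\[
\Big|f-h\int f\Big|_1\le\sum_{j\ge1}|P^jw|_1\le C\delta .
\]
Finally $|f-\tilde h|_1\le C|\alpha|_\infty\Var\tilde h\le C\delta$, so that $|\tilde h-h|_1\le C\delta$. The claims on $J$ and $D$ follow from Hypothesis~\ref{h:lip} and Proposition~\ref{p:gen}.
\end{proof}

The modulus $\ell_1$ is attained by the circle maps $ax+b$ with fixed integer $a$; see \cite[Section 4.2]{KHK}.

\begin{remark}\label{r:C2}
The proposition is false for $\theta=0$. Let $X$ be a $C^1$ vector field on the circle close to $1$, with flow $g_\lambda$. Let $J_X(\lambda)$ be the drift of $x\mapsto g_\lambda(3x)$ for the observable $\cos2\pi x$. In the $C^2$ coordinate that makes $X$ constant, this family has the form $T+c\lambda$ with $T$ a $C^2$ expanding circle map. So it satisfies all the assumptions with $\theta=0$.

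For smooth $X$ the linear response formula \cite{Bal14} gives
\[
J_X'(0)=-\sum_{j\ge0}\int X'\cos(2\pi3^jx)\,dx .
\]
This functional is unbounded for the $C^1$-norm: its value is $-\sqrt n/2$ when $X'$ is the imaginary part of $\prod_{j<n}(1+in^{-1/2}\cos2\pi3^jx)$, which is bounded by $\sqrt e$. Since $J_X(\lambda)$ is continuous in $X$, the sets
$\{X:|J_X(\lambda)-J_X(0)|\le k|\lambda|\text{ for }|\lambda|\le1\}$
are closed and have empty interior. By Baire's theorem some $J_X$ is not Lipschitz.
\end{remark}

\section{Transport coefficients of piecewise linear maps}\label{s:pl}

Let $\Lambda=[a_0,a_1]\times[-\half,\half]$ with $a_0>2$. For $\lambda=(a,b)$ put
\[
Tx=ax+b-k(x)\in(-\half,\half],\qquad \psi(x)=(a-1)x+b=k(x)+Tx-x ,
\]
where $k(x)\in\zz$. We call $k(x),k(Tx),\dots$ the \emph{digits} of $x$. By \cite[Lemma 3 and Proposition 2]{KHK}, our hypotheses hold with $\gamma=2/a_0$, and $J$ and $D$ have moduli $O(\ell_1)$ and $O(\ell_2)$.

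\subsection{Preparations}

The endpoints have orbits $y_0^\pm=\pm\half$, $y^\pm_{n+1}=ay_n^\pm+b-k_n^\pm\in I$. When $ay_n^\pm+b$ is a half-integer, there are two choices for $k_n^\pm$. Unless stated otherwise we take $y^+_n\ne-\half$ and $y_n^-\ne\half$. Let $\chi_y=1_{[-1/2,y]}$. The identity $aP\chi_y=k(y)-k_0^-+\chi_{Ty}-\chi_{y_1^-}$, together with $\sum_na^{-n-1}(k_n^+-k_n^-)=1$, gives Parry's formula \cite{Parry}
\begin{equation}\label{e:h}
h=\frac1M\sum_{n\ge0}a^{-n}(\chi_{y_n^+}-\chi_{y_n^-}),\qquad M=\sum_{n\ge0}a^{-n}(y_n^+-y_n^-).
\end{equation}
It holds for any choice of the digits. Since $a>2$, both $M$ and $h$ lie between positive constants. In particular $\int_IS_n^2\,dx\le Cn$.

We shall often use the following \emph{growth argument}. An interval either contains an integer translate of $(-\half,\half)$, or is cut by the half-integers into at most two parts. Suppose it is repeatedly expanded by factors at least $c>2$ and reduced modulo 1, and follow the longer part. After a number of steps bounded in terms of its length, some subinterval is mapped exactly onto $(-\half,\half)$.

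To describe the fastest orbits we use monotone circle maps, as in \cite{ALM}. For $-\half\le u\le\half-\frac1a$ let $F_u$ be the continuous function with $F_u(x+1)=F_u(x)+1$ that equals $ax+b$ on $[u,u+\frac1a]$ and is constant on $[u+\frac1a,u+1]$. Its rotation number $\rho(u)$ is continuous in $(u,\lambda)$, and $|F_u^n(x)-x-n\rho(u)|\le1$. Put
\[
R=\max\big\{\rho(\half-\tfrac1a)-J,\ J-\rho(-\half)\big\}.
\]

\begin{lemma}\label{l:R}
$R$ is continuous and positive, and $|S_n|\le Rn+1$. For every $\epsilon>0$ there is an orbit, bounded away from $\pm\half$, along which $|S_n|/n$ has a limit larger than $R-\epsilon$. Moreover $D>0$.
\end{lemma}

\begin{proof}
The lift of $T$ lies between the nondecreasing maps $F_{-1/2}$ and $F_{1/2-1/a}$. This gives the bound on $S_n$. For $u$ in the interior of its range, $T$ maps $[u,u+\frac1a]$ onto the circle, so some orbit stays in this interval. Its lift is an orbit of $F_u$, so $\psi$ has average $\rho(u)$ along it. Let $u$ tend to either end of its range. We obtain the required orbits, and also $\rho(\half-\frac1a)>b>\rho(-\half)$, so that $R>0$.

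The function $w=h^{-1}\sum_{n\ge1}P^n(\phi h)$ is bounded, and the usual martingale decomposition gives $2D=\int(\phi+w-w\circ T)^2h$. If $D=0$, the $S_n$ are uniformly essentially bounded. This is impossible near the orbits just found.
\end{proof}

Let $N_0=\lfloor\log_a(1/\delta)\rfloor$, so that $2N_0\le N\le CN_0$. The next lemma says that an interval of length $\delta$ is mixed soon after time $N_0$, however often it is cut on the way.

\begin{lemma}\label{l:relax}
Fix $C_0$. Uniformly in $\lambda\in\Lambda$ and in intervals $A\subset I$ with $|A|\le C_0\delta$,
\[
\int_A(S_N-S_{N_0})^2\,dx=o(\delta N^2)\qquad(\delta\to0).
\]
\end{lemma}

\begin{proof}
Fix a large integer $r$. Let $n$ be the largest multiple of $r$ with $C_0\delta a^{n+1}<1$. A \emph{piece of level $j$} is a maximal subinterval of $A$ on which the first $j$ digits are constant. Up to level $n$, each piece splits into at most two. Let $s_j(x)$ be the length of the $T^j$-image of the piece of level $j$ that contains $x$. Call a piece of level $j$ \emph{regular} if on it
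\[
s_{i'}\ge N^{-3}(a/2)^{i'-i}s_i\qquad\text{for all }i<i'\le j .
\]
A piece of level $i$ has at most $2^{i'-i}$ subpieces of level $i'$, and those that violate this inequality have relative length below $N^{-3}2^{i-i'}$. So the union $A'$ of the regular pieces of level $n$ satisfies $|A\setminus A'|\le|A|/N$.

Let $Z$ be the set of discontinuities of the first $r$ digits. It has at most $C_r$ points. Call a piece of level $j$ \emph{critical} if $z\le s_j\le N^4z$ for the distance $z$ between some two points of $Z$. A regular piece has at most $C_r\log N$ critical ancestors, because two levels that are critical for the same $z$ differ by $O(\log N)$. If a piece is not critical, the points of $Z$ in its image lie within $N^{-4}s_j$ of each other. Then, for large $N$, at most two of its subpieces of level $j+r$ are regular. A critical piece has at most $2^r$ such subpieces.

Hence $A'$ consists of at most $2^{n/r}N^{C_r}$ pieces, and $\Var(P^n1_{A'})\le C_r\delta\,2^{n/r}N^{C_r}$. By Hypothesis~\ref{h:mix}, $P^{n'}1_{A'}\le C\delta$ for some $n'$ with $|n'-N_0|\le CN/r+C_r\log N$. Therefore
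\[
\int_{A'}(S_N-S_{n'})^2\,dx\le C\delta\int_IS_{N-n'}^2\,dx\le C\delta N .
\]
The integral in the lemma is thus at most $C\delta N^2/r^2+o(\delta N^2)$, and $r$ was arbitrary.
\end{proof}

Write $c_1=J$ and $c_2=D$, and extend $g=S_N^p$ periodically to $\rz$, for $p=1,2$. From \eqref{e:h} and $\int P\chi_y\cdot g=a^{-1}\int_{-a/2+b}^{ay+b}g$ we get
\[
\int(\tilde P-P)\tilde h\cdot g=\frac{a-\tilde a}a\int\tilde hg+\frac1{a\tilde M}\sum_{j\ge0}\tilde a^{-j}(E_j^+-E_j^-),
\quad E_j^\pm=\int_{a\tilde y_j^\pm+b}^{\tilde a\tilde y_j^\pm+\tilde b}g .
\]
Since $\int\tilde hg=O(N^{p-1})$, Proposition~\ref{p:gen} becomes
\begin{equation}\label{e:F}
\tilde c_p-c_p=\frac1{pa\tilde M}\sum_{j\ge0}\tilde a^{-j}(E_j^+-E_j^-)+O(\delta N^{p-1}).
\end{equation}

\subsection{Lower bounds for the modulus of continuity}

Fix a segment $\Sigma\subset\Lambda$ on a line $b=b_0+\beta a$. We parametrize it by $a$ and take $\delta=|\tilde a-a|$. Where the first $n$ digits are constant, $y_n^\pm$ is a polynomial in $a$. So each digit $k_n^\pm$ is piecewise constant on $\Sigma$. Put $v^\pm=\sum_{n\ge0}a^{-n-1}(y_n^\pm+\beta)$. Then
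\begin{equation}\label{e:v}
\frac{d}{da}y_n^\pm=a^nv^\pm+O(1),\qquad v^+-v^-=\frac Ma .
\end{equation}

\begin{lemma}\label{l:seg}
Fix $m$. Let $\lambda,\tilde\lambda$ lie in the closure of a subsegment on which the first $m$ digits of both endpoints are constant, and use these digits at $\lambda$ and $\tilde\lambda$. Let $\langle\cdot\rangle_\pm$ be the mean over the interval between $y_m^\pm$ and $\tilde y_m^\pm$. Then, as $\delta\to0$,
\[
\frac{\tilde c_p-c_p}{\tilde a-a}=\frac{v^+\langle S_{N_0}^p\rangle_+-v^-\langle S_{N_0}^p\rangle_-}{pM}+O(a^{-m}N^p)+o(N^p).
\]
Both errors are uniform in $\lambda$, and the constant in the first does not depend on $m$.
\end{lemma}

\begin{proof}
Omit the signs and let $X_j=\int_{y_j}^{\tilde y_j}g$. For $j<m$,
\[
X_{j+1}=E_j+a\int_{y_j}^{\tilde y_j}g\circ T=E_j+aX_j+O_m(\delta N^{p-1}).
\]
Hence $\sum_{j<m}a^{-j-1}E_j=a^{-m}X_m+O_m(\delta N^{p-1})$. The terms with $j\ge m$ in \eqref{e:F} contribute $O(a^{-m}\delta N^p)$. Also $\tilde M=M+O(a^{-m})$ and $\tilde y_m-y_m=(\tilde a-a)(a^mv+O(1))$ for small $\delta$. By Lemma~\ref{l:relax} and the Cauchy--Schwarz inequality, replacing $S_N$ by $S_{N_0}$ in $X_m$ costs $o(\delta N^p)$.
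\end{proof}

\begin{prop}\label{p:lower}
For a dense set of $\lambda\in\Sigma$,
\[
\liminf_{\Sigma\ni\tilde\lambda\to\lambda}\frac{|D(\tilde\lambda)-D(\lambda)|}{\ell_2(|\tilde\lambda-\lambda|)}>0 .
\]
So the modulus of continuity of $D$ has exact order $\ell_2$ on every subsegment. The same holds for $J$ with $\ell_1$, unless $\Sigma$ lies on a line $2b\in\zz$, where $J=b$ by symmetry.
\end{prop}

\begin{proof}
Pick $a_*$ at which no digit jumps. This excludes only countably many points, and $v^\pm$ and $M$ are continuous at $a_*$. Choose the sign $\sigma$ with $|v^\sigma|\ge|v^{-\sigma}|$ at $a_*$. Then $|v^\sigma|\ge M/2a$ by \eqref{e:v}.

Fix a small $\epsilon$ and a large $m$, and take the orbit of Lemma~\ref{l:R} at $a_*$, with digits $k_j$. Choose an interval $U\ni a_*$ so short that the following hold on $U$. The first $m$ digits of both endpoints are constant. The functions $v^\pm,M,R,J$ vary by less than $\epsilon$. The point $\xi(a)=\sum_j(k_j-b)a^{-j-1}$ has the digits $k_j$, and its orbit stays away from $\pm\half$.

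By \eqref{e:v}, the functions $y_n^\sigma$ with $n\ge m$ are piecewise monotone on $U$, and their speed grows by a factor close to $a$ at each step. The growth argument gives $n$ and a subinterval on which the first $n$ digits of this orbit are constant and $y_n^\sigma$ runs through $(-\half,\half)$. At an interior point $a$ of this subinterval we have $y_n^\sigma(a)=\xi(a)$.

At this parameter the orbit of $y^\sigma_m$ stays away from $\pm\half$. So points within $O(\delta)$ of $y_m^\sigma$ share its digits for $N_0-O(1)$ steps, and
\begin{equation}\label{e:ball}
|\langle S_{N_0}^p\rangle_\sigma|=(R^p+O(\epsilon)+o(1))N_0^p .
\end{equation}
For $p=2$ the other mean lies in $[0,(RN_0+1)^2]$. At $a_*$ we have $|v^\sigma-tv^{-\sigma}|\ge\half|v^+-v^-|$ for $0\le t\le1$. So Lemma~\ref{l:seg} gives
\[
\liminf_{\delta\to0}\frac{|\tilde D-D|}{\delta N_0^2}\ge\frac{R^2}{4a}-O(\epsilon+a^{-m})>0 .
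\]

The same argument works for $J$ if $|v^+|\ne|v^-|$ at $a_*$. It remains to consider an interval $U$ on which $v^+=-v^-=M/2a$ outside a countable set. Shrink $U$ so that the first $m$ digits are constant, with $m$ large. For $n\ge m$, $y_n^+$ is then piecewise increasing, $y_n^-$ is piecewise decreasing, and $e_n=y_n^++y_n^-$ has derivative $O(1)$.

Suppose $k^+_{n-1}$ is the first digit of $+\half$ that jumps at some point of $U$. By monotonicity, the limits of $(y^+_{n+i})_{i\ge0}$ from the left and right are $(y_i^+)$ and $(y_i^-)$. So $v^+$ jumps by $-a^{-n-1}M$. Likewise $v^-$ jumps by $a^{-n'-1}M$ if $k^-_{n'-1}$ is the first digit of $-\half$ that jumps there, and is continuous if none does. Thus both orbits have their first jump at the same index $n$, and $e_n$ tends to $0$ at that point.

Now take an interval on which $y_n^+$ runs through $(-\half,\half)$ with constant digits. As $a>2$, it contains two consecutive jumps of $k_n^+$. Between them $e_{n+1}=O(a^{-n})$, and there is a jump of $k^+_{n+1}$. There $e_{n+2}=ae_{n+1}+2b-k^+_{n+1}-k^-_{n+1}$ tends to $0$, so $2b$ is within $O(a^{-n})$ of an integer. Such intervals, with $n$ arbitrarily large, occur everywhere in $U$. Hence $2b\in\zz$ on $U$, and so on $\Sigma$.
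\end{proof}

\subsection{A closer look at maps with metallic slope}

For special slopes the two endpoints cancel in \eqref{e:F}. The arithmetic behind this is that of matching, studied by Bruin, Carminati and Kalle \cite{BCK}.

\begin{prop}\label{p:metal}
Let $a>2$ solve $a^2=qa+1$ with an integer $q\ge2$, for instance $a=1+\sqrt2$. As functions of $b\in[-\half,\half]$, $J$ is Lipschitz and $D$ has modulus $O(\ell_1)$. But on no interval of $b$ are the maps all conjugate, either as interval maps or as circle maps.
\end{prop}

\begin{proof}
Put $s=1/a$, so that $a\equiv s\bmod1$. For any $b$, the difference of two points evolves by the rules
\[
1\mapsto s\text{ or }s-1,\qquad \pm s\mapsto0,\qquad \pm(1-s)\mapsto\pm s\text{ or }\mp(1-s).
\]
Along such a sequence the partial sums are bounded, since the values $\pm(1-s)$ alternate. Hence $|S_N(x')-S_N(x)|\le C$ whenever $x'-x\in\zz+\{0,\pm s\}$.

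Use \eqref{e:F} with $\tilde a=a$ and $\tilde y_j^\pm=\tilde T^j(\pm\half)$. By the same rules, the two intervals defining $E_j^\pm$ differ by a translation in $\zz+\{0,\pm s\}$. So $E_j^+-E_j^-=O(\delta N^{p-1})$, which gives both bounds.

A conjugacy of interval maps preserves the endpoints. A conjugacy of circle maps preserves the only discontinuity, $\half$. Either way it preserves the property that $|y_n^+|=\half$ or $|y_n^-|=\half$ for some $n\ge1$. Since $y_n^\pm$ is piecewise affine in $b$ with slope $(a^n-1)/(a-1)$, this property holds on a countable dense set.
\end{proof}

\section{The diffusion coefficient at zero bias}\label{s:sym}

From now on $b=0$, and $U$ is a compact interval in $(2,\infty)$. Then $J=0$, $y_n^-=-y_n^+$ and $v^+=-v^-=M/2a$. We write $D(a)$, $y_n(a)$ and $k_n(a)$, omitting the sign $+$. Put $\kk(a)=(k_n(a))_{n\ge0}$ and $K_n=k_0+\dots+k_{n-1}$.

\subsection{The exact modulus of continuity}

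\begin{prop}\label{p:exact}
\[
\lim_{\delta\to0}\ \sup_{a,\tilde a\in U,\ |\tilde a-a|\le\delta}\frac{|D(\tilde a)-D(a)|}{\delta\log^2\delta}
=\max_{a\in U}\frac{R(a)^2}{2a\log^2a}.
\]
\end{prop}

\begin{proof}
By symmetry the two means in Lemma~\ref{l:seg} agree for $p=2$, so its main term is $\langle S_{N_0}^2\rangle_+/2a$. The lower bound follows from \eqref{e:ball}, with $a_*$ close to a point where the maximum is attained.

For the upper bound fix $m$. A short interval contains at most one jump of the first $m$ digits. Split it there, and use Lemma~\ref{l:seg} and $|S_{N_0}|\le RN_0+1$ on both parts. Since $x\log^2x$ is increasing and concave near $0$, the splitting costs only a factor $1+o(1)$. Let $\delta\to0$ and then $m\to\infty$.
\end{proof}

The finer results need a smaller error term. For a bounded integer sequence $\kk$ put $\kappa_n=k_0+\dots+k_{n-1}-\half$ and $x_a(\kk)=\sum_{n\ge0}k_na^{-n-1}$, and let
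\[
\Theta_a(\kk)=\sum_{n\ge0}a^{-n}\kappa_n=\frac a{a-1}\big(x_a(\kk)-\half\big),\qquad
\Phi_a(\kk)=\sum_{n\ge0}a^{-n}\big(\kappa_n^3-6D(a)n\kappa_n\big).
\]
Clearly $\Theta_a(\kk(a))=0$. The formula of Groeneveld and Klages \cite{GK} says that $\Phi_a(\kk(a))=0$.

We recall a derivation. For small $t\ne0$, the operator $f\mapsto P(e^{tk}f)$ has a leading eigenvalue $az\mapsto$-normalized as $1/(az)=\exp(Dt^2+O(t^3))$, with an eigenfunctional $\nu$ on $BV$ such that $\nu(1)=1$ \cite{RE}. We have
\[
aP(e^{tk}\chi_y)=\frac{e^{tk(y)}-e^{tk_0^-}}{e^t-1}+e^{tk(y)}\chi_{Ty}-e^{tk_0^-}\chi_{y_1^-}.
\]
So the bounded function $\Psi(y)=\nu(\chi_y)+1/(e^t-1)$ satisfies $\Psi(y)=ze^{tk(y)}\Psi(Ty)+\mathrm{const}$. Iterating gives $\Psi(\pm\half)=\mathrm{const}\cdot\sum z^ne^{\pm tK_n}$. Since $\Psi(\half)=e^t\Psi(-\half)\ne0$, we get $\sum z^n\sinh(t\kappa_n)=0$. The coefficient of $t^3$ is the formula.

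Let $B(a)=\sum_nna^{-n}\kappa_n$, taken at $\kk(a)$. Differentiating $\Theta_a(\kk)$ in $a$, and using $k_n=ay_n-y_{n+1}$, gives $B=a^2v^+/(a-1)$. So $B$ lies between positive constants. Comparing the series for $\tilde\kk=\kk(\tilde a)$ at the slopes $a$ and $\tilde a$, we find
\begin{equation}\label{e:cmp}
\Theta_a(\tilde\kk)=\tilde B\,\frac{\tilde a-a}a+O(\delta^2),\qquad
\Phi_a(\tilde\kk)=6\tilde B(\tilde D-D)+O(\delta).
\end{equation}

An \emph{$n$-cylinder} is a set of slopes with the same first $n$ digits. On it, for $n\ge1$, the derivative $y_n'=\sum_{j<n}a^{n-1-j}y_j$ lies between $ca^n$ and $Ca^n$, because $y_0=\half$ and $a>2$. So cylinders are intervals of length $O(a^{-n})$, closed on the right.

Suppose $[a,\tilde a]$ lies in an $n$-cylinder, and let $p_j$ be the number of $j$-cylinders it meets. An interval of length $s$ meets at most $s+2$ integer translates of $(-\half,\half]$. Hence $p_{j+1}\le2p_j+C\tilde a^j\delta$, and
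\begin{equation}\label{e:count}
p_j\le2^{j-n}+C\tilde a^j\delta\qquad(j\ge n).
\end{equation}

\begin{lemma}\label{l:inc}
Let $a\neq\tilde a$ in $U$ lie in the same $n$-cylinder, and put $L=1+|\log(a^n\delta)|$. Then
\[
D(\tilde a)-D(a)=\frac{\tilde a-a}{2a}\big(K_n^2-2D(a)n\big)+O\big(\delta L(|K_n|+L)\big).
\]
\end{lemma}

\begin{proof}
First let two slopes $a,\tilde a$ share $j$ digits. Then $\tilde\kappa_i=\kappa_i$ for $i\le j$. For $i=j+s$ we have $\tilde\kappa_i-\kappa_i=O(s)$ and
$\tilde\kappa_i^3-\kappa_i^3=3K_j^2(\tilde\kappa_i-\kappa_i)+O(s^3(1+|K_j|))$.
Since $\Theta_a$ and $\Phi_a$ vanish at $\kk(a)$,
\[
\Phi_a(\tilde\kk)=(3K_j^2-6Dj)\Theta_a(\tilde\kk)+O\big(a^{-j}(1+|K_j|)\big).
\]
By \eqref{e:cmp} and $\delta=O(a^{-j})$,
\begin{equation}\label{e:weak}
\tilde D-D=\frac{\tilde a-a}{2a}(K_j^2-2Dj)+O\big(a^{-j}(1+|K_j|)\big).
\end{equation}
By continuity of $D$ this extends to the closure of the cylinder.

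Now take the least $j\ge n$ with $2^{j-n}\le a^j\delta$. Then $j-n=O(L)$ and $j=O(1+|\log\delta|)$. By \eqref{e:count}, the interval between $a$ and $\tilde a$ meets $O(a^j\delta)$ of the $j$-cylinders. Sum \eqref{e:weak} over them. On each, $K_j=K_n+O(L)$. The variation of $D$ and of $1/a$ over the interval changes the coefficient in \eqref{e:weak} by $O(j\ell_2(\delta)+j^2\delta)=O(1)$. This gives the lemma.
\end{proof}

\begin{remark}
At an odd integer $a$, the one-sided limits of $|K_n|$ are $n(a-1)/2+O(1)$. So
\[
D(a+\delta)-D(a)\sim\frac{(a-1)^2}{8a\log^2a}\,\delta\log^2|\delta| .
\]
For $a=3$ and $\delta=10^{-n}$ the difference quotient is about $0.732\,n^2$. The leading coefficient fitted in \cite{Koza1} is $0.733$.
\end{remark}

\subsection{Pointwise continuity properties}

Fix $a>2$. An open interval $W$ is \emph{full of order $n$} if its first $n$ digits are constant and $T^nW=(-\half,\half)$. To treat every slope, we must find full intervals near $\half$ even when the orbit of $\half$ is strongly recurrent.

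\begin{lemma}\label{l:full}
There is $C$ such that, for infinitely many $n$, the interval $(\half-Ca^{-n},\half)$ contains a full interval of order $n$.
\end{lemma}

\begin{proof}
Suppose first that $c=\inf_j(y_j+\half)>0$. Then $T^q$ maps $(\half-ca^{-q},\half)$ affinely onto $(y_q-c,y_q)$ for every $q$, and the growth argument finishes the proof.

Otherwise the orbit is not periodic, and the numbers $d_j=\half-|y_j|$, $j\ge1$, are positive with infimum $0$. Since $|y_{j+1}|=\operatorname{dist}(a|y_j|,\zz)$, we have
\begin{equation}\label{e:d}
d_i\le d_{j+i}+a^id_j .
\end{equation}
For small $u>0$, let $r=r(u)$ be the first index with $d_r\le3u$. Let $q\ge r$ be the first index with $d_q\le2a^{-r}u$. Note that $r(u)$ increases to infinity as $u\to0$. We claim that
\[
d_j>2a^{j-q}u\qquad(1\le j<q).
\]
If this failed for some $j$, then $q-j<r$ by the choice of $q$. But \eqref{e:d} would give $d_{q-j}\le3u$, contradicting the choice of $r$.

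By the claim, $x\mapsto aT^{q-1}x$ maps $(\half-2a^{-q}u,\half)$ affinely onto an interval of length $2u$ whose right end is at distance $d_q\le u/2$ from a half-integer. Suppose that $W=(\half-u-w,\half-u)$ is full and $w\le u/2$. Then the image contains an integer translate of $W$. Its preimage is a full interval of the same form, with
\[
w'=a^{-q}w,\qquad u'=a^{-q}(u\pm d_q)\le2a^{-r}u .
\]
So $u/w$ is multiplied by $1\pm d_q/u$, where $d_q/u\le2a^{-r}$.

Iterate this construction, and consider the steps with a given value of $r$. Those with $d_r\le2a^{-r}u$ have $q=r$, and $d_r/u$ at least doubles from one to the next. There are at most two others: from $u<a^rd_r/2$, two steps lead to $u''<2a^{-r}d_r<d_r/3$. So these steps contribute at most $8a^{-r}$ to $\sum d_q/u$.

By the growth argument we can start with a full interval for which $u$ is as small as we like and $w\le u/4$. The sum over all steps is then small. Hence $u/w$ always stays within a factor $2$ of its initial value, and the construction continues forever.
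\end{proof}

In the next proof we compare difference quotients over neighbouring intervals, as in Billingsley's treatment of the Takagi function \cite{Bil}.

\begin{prop}\label{p:nowhere}
\textup{a)} For every $a>2$,
\[
\limsup_{\tilde a\uparrow a}\frac{|D(\tilde a)-D(a)|}{\ell_{1/2}(|\tilde a-a|)}>0 .
\]
In particular $D$ is nowhere differentiable.

\textup{b)} For every $p\in[\half,2]$ there is a dense set of slopes with
\[
0<\limsup_{\tilde a\to a}\frac{|D(\tilde a)-D(a)|}{\ell_p(|\tilde a-a|)}<\infty .
\]
\end{prop}

\begin{proof}
a) Take $W$ from Lemma~\ref{l:full}, with $n$ large. For $j\in\{-1,0,1\}$ let $\kk^j$ consist of the $n$ digits of $W$, then $j$, then zeros. These are the digits of the point $x\in W$ with $T^nx=j/a$. We first show that $\kk^j=\kk(\alpha_j)$ for a slope $\alpha_j<a$ with $a-\alpha_j=O(a^{-n})$.

The function $\alpha\mapsto x_\alpha(\kk^j)$ has bounded second derivative. At $\alpha=a$ its value is $x=\half-O(a^{-n})$ and its derivative is $-\sum_ia^{-i-1}T^ix\le-c$. So it takes the value $\half$ at some $\alpha_j<a$ with $a-\alpha_j=O(a^{-n})$. Let $z_i$ be the value of $x_{\alpha_j}$ on the $i$-th shift of $\kk^j$. Then
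\[
z_0=\half,\qquad z_{i+1}=\alpha_jz_i-k_i^j,\qquad |z_i-T^ix|\le Ca^{-n}.
\]
For $i\le n$ the point $T^ix$ has distance at least $(\half-\frac1a)a^{i-n}$ from $\pm\half$, and $z_i=0$ for $i>n$. Thus $|z_i|<\half$ for $i\ge i_0$, with $i_0$ independent of $n$. For large $n$, the first $i_0$ digits of $\kk^j$ and of $\kk(\alpha_j)$ agree with those of $\kk(a)$, by continuity from the left. So $z_i=y_i(\alpha_j)$ for $i\le i_0$, and therefore for all $i$.

Suppose the upper limit is smaller than $\eta$. By \eqref{e:cmp}, $a^n|\Phi_a(\kk^j)|\le C(\eta\sqrt n+1)$. On the other hand, with $\kappa$ the common value of $\kappa_n$,
\[
(a-1)a^n\Phi_a(\kk^j)=(\kappa+j)^3-6D\Big(n+\frac a{a-1}\Big)(\kappa+j)+(\text{terms without }j).
\]
Taking second and first differences in $j$ gives
\[
|\kappa|+|3\kappa^2-6Dn|\le C(\eta\sqrt n+1).
\]
Letting $n\to\infty$ yields $D(a)\le C\eta^2$. Since $D(a)>0$, $\eta$ cannot be arbitrarily small.

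b) By the growth argument, every interval of slopes contains a cylinder, of level $n_0$ say, on which $y_{n_0}$ runs through $(-\half,\half)$. Fix $r$ so large that $a^{-1}/(1-a^{-r})\le\half-c$ on this cylinder. Continue its digits by zeros and ones, with ones only at multiples of $r$. All shifts of this tail have values of $x_a$ in $[0,\half-c]$. By the intermediate value theorem the whole sequence is $\kk(a)$ for a slope $a$ inside the cylinder, and the points $y_n(a)$, $n\ge1$, stay away from $\pm\half$.

We choose the tail inductively. Let $\alpha_n$ be the slope given by the first $n$ digits followed by zeros, and let $\epsilon=(2r)^{-2}$. At multiples $n$ of $r$, put $k_n=1$ if and only if $K_n<(2D(\alpha_n)n+\epsilon n^p)^{1/2}$. The resulting slope $a$ shares an $n$-cylinder with $\alpha_n$, so $D(\alpha_n)-D(a)$ is exponentially small. The target $(2D(a)n+\epsilon n^p)^{1/2}$ tends to infinity, and eventually grows by less than $1$ in $r$ steps. So $K_n$ stays within a bounded distance of it, and
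\[
K_n^2-2D(a)n=\epsilon n^p+O(n^{1/2}+n^{p/2}).
\]
The $n$-cylinder of $a$ contains $[a-ca^{-n},a+ca^{-n}]$, so Lemma~\ref{l:inc} applies with $L=O(1)$. This proves b) for $p>\half$. For $p=\half$ it gives the upper bound, and a) gives the lower one.
\end{proof}

\subsection{Typical slopes and box counting}

We use the following case of Schnellmann's theorem \cite[Theorem 2.6]{Sch}. Let $T_a$, $a\in[a_*,a_*+\epsilon]$, be mixing piecewise expanding maps with fully supported densities, a fixed number of smoothly varying branches, and a uniform Lasota-Yorke inequality. Let $x_n(a)$ be the orbit of a smooth curve $x_0(a)$ that avoids the partition points. Assume that $|x_n'(a)|$ is comparable to $|(T_a^n)'(x_0(a))|$, and that the sum of $1/\sup|x_n'|$ over the intervals of smoothness of $x_n$ is bounded in $n$. Let $\varphi\in BV$ have asymptotic variance $\sigma_a^2>0$. Then, after decreasing $\epsilon$, and with $a$ uniformly distributed, the sums $\sigma_a^{-1}\sum_{j\le n}(\varphi(x_j(a))-\int\varphi h_a)$ can be coupled to a standard Brownian motion with almost sure error $O(n^{0.45})$.

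We take $x_0=y_1$ and $\varphi(x)=x$, at any $a_*$ where no digit jumps. The derivative condition was checked above. For the sum, apply \eqref{e:count} to $O(n)$ intervals of length $1/n$. This gives
\begin{equation}\label{e:sum}
\sum_\omega a_\omega^{-n}\le C,
\end{equation}
where $\omega$ runs over the $n$-cylinders meeting $U$ and $a_\omega\in\omega$. Since $K_n=(a-1)\sum_{j<n}y_j+O(1)$, the theorem applies to $K_n/\sqrt{2D(a)}$. By Vitali's theorem, $U$ is up to a null set a disjoint union of arbitrarily short intervals on which it does.

Put
\[
G(a)=\frac{D(a)}{a\log a},\qquad Q(a,\delta)=\frac{D(a+\delta)-D(a)}{\delta\log(1/|\delta|)} ,
\]
where $\delta$ may now have either sign. Let $Z$ be a standard normal variable.

\begin{prop}\label{p:typ}
\textup{a)} For almost every $a>2$, as $\delta\to0$ from either side,
\[
\liminf Q(a,\delta)=-G(a),\qquad \limsup\frac{Q(a,\delta)}{\log\log\log(1/|\delta|)}=2G(a).
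\]
\textup{b)} If $a$ is uniformly distributed in $U$, then $Q(a,\delta)/G(a)$ converges in law to $Z^2-1$.

\textup{c)} The number $\mathcal N(\epsilon)$ of squares of the $\epsilon$-grid that meet the graph of $D$ over $U$ satisfies
\[
\mathcal N(\epsilon)\sim\sqrt{\frac8{\pi e}}\int_UG(a)\,da\cdot\frac{\log(1/\epsilon)}\epsilon .
\]
\end{prop}

\begin{proof}
Put $t=\log(1/\epsilon)$. Let $n=n(a,\epsilon)$ be the largest integer with $n^{-3}a^{-n}>\epsilon$, so that $n=t/\log a+O(\log t)$. Let $Y=K_n^2/(2D(a)n)$.

By \eqref{e:sum}, the slopes within $j^{-3}a^{-j}$ of an endpoint of a $j$-cylinder form a set of measure $O(j^{-3})$. Call $a$ \emph{good} if it is not in this set for $j=n(a,\epsilon)$. The other slopes have measure $O(t^{-2})$. By the Borel--Cantelli lemma, almost every $a$ is good for all small $\epsilon$. For good $a$ and $|\delta|\le\epsilon$, Lemma~\ref{l:inc} and $Y=O(t)$ give
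\begin{equation}\label{e:Y}
D(a+\delta)-D(a)=\delta\,t\,G(a)(Y-1)+O\big(\epsilon\,t^{2/3}(1+\sqrt Y)\big).
\end{equation}

a) As $\epsilon\to0$, $n$ runs through all large integers. The Brownian approximation gives $\liminf Y=0$ and $\limsup Y/\log\log n=2$ almost everywhere. Use \eqref{e:Y} with $|\delta|=\epsilon$.

b) On a short interval starting at $a_*$, the ratio $n(a,\epsilon)/n(a_*,\epsilon)$ is close to $1$. The Brownian approximation and the continuity of Brownian paths then show that the law of $Y$ is asymptotically as close to that of $Z^2$ as we wish. Covering $U$ by such intervals, $Y$ converges in law to $Z^2$. Now use \eqref{e:Y}.

c) Up to $O(1)$, $\epsilon\mathcal N(\epsilon)$ is the sum of the oscillations of $D$ over the columns of the grid. This sum is the integral over $a$ of $\epsilon^{-1}$ times the oscillation over the column containing $a$. Both this integrand and $t(1+Y)$ are $O(t^2)$, so slopes that are not good contribute $O(1)$. By \eqref{e:Y},
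\[
\epsilon\mathcal N(\epsilon)=t\int_UG\,|Y-1|+O\Big(t^{2/3}\int_U(1+Y)\Big).
\]
In the same way, since the left side below telescopes,
\[
O(1)=\int_U\frac{D(a+\epsilon)-D(a)}\epsilon\,da=t\int_UG\,(Y-1)+O\Big(t^{2/3}\int_U(1+Y)\Big).
\]
As $G\ge c$, the second identity shows that $\int_UY$ is bounded and $\int_UG(Y-1)\to0$. Now $|Y-1|=(Y-1)+2(1-Y)_+$, and the last term is a bounded continuous function of $Y$. The convergence in law holds on every subinterval, and $G$ is continuous. Hence
\[
\int_UG\,|Y-1|\to2\,\mathbb E(1-Z^2)_+\int_UG=\sqrt{\frac8{\pi e}}\int_UG .\qedhere
\]
\end{proof}

\section{Conclusions and outlook}

\begin{enumerate}
\item Conjugacy removes one logarithm from the moduli of $J$ and $D$, as conjectured in \cite{KHK}, provided the branches are slightly better than $C^2$. The converse is false. For $ax+b\bmod1$ the conjectured modulus of $D$ is correct whenever the slope varies, but it fails at the metallic slopes.

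\item For the Klages--Dorfman curve the bound $\ell_2$ is attained, with an explicit constant. The pointwise exponents fill $[\half,2]$, so they are not confined to the two values seen in \cite{Koza1}. The typical exponent is $1$, up to a triple logarithm, and the box counting exponent is exactly $1$ on every compact interval in $(2,\infty)$.

\item We have not determined all fixed slopes for which $b\mapsto D(a,b)$ has modulus $O(\ell_1)$. The integers and the metallic means are among them, and \cite{BCK} suggests a connection with Pisot numbers. Our lower bounds are also limited to the piecewise linear family. Formula \eqref{e:D} holds in general and should be a starting point for nonlinear transversal families.
\end{enumerate}

\end{document}
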